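# The exact constant in the law of the iterated logarithm under sub-linear expectations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang (arXiv:2109.13083) gave sufficient conditions for the law of the iterated logarithm (LIL) for independent variables under a sub-linear expectation. Under much weaker hypotheses, and for an arbitrary norming sequence, we determine the upper limit exactly. It is the critical point of a series built from the one-dimensional distributions, and a classical independent sequence attains it. We deduce the sharp Hartman–Wintner constant under mean uncertainty and necessary and sufficient conditions for the one-sided LIL. We also settle Zhang's open problems (ii) and (iii) and his Conjecture 3.1.

## 1. Setting and known results

### Setting

We use Peng's framework [P] as presented in [Z]. Numbered references to [Z] are to the arXiv version.

Let $(\Omega,\mathscr H,\hat{\mathbb E})$ be a sub-linear expectation space. Let $\mathbb V$ be a sub-additive capacity with $\hat{\mathbb E}f\le\mathbb V(A)\le\hat{\mathbb E}g$ whenever $f\le 1_A\le g$ and $f,g\in\mathscr H$. The largest such capacity is $\hat{\mathbb V}$, and $\mathbb V^*$ is its countably sub-additive extension. The other outer capacity of [Z, §4] is $\mathbb C^*\le\mathbb V^*$.

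Zhang's regularity condition (CC) says that, on bounded variables, $\hat{\mathbb E}$ is the supremum over a countable-dimensionally weakly compact family $\Theta$ of probabilities. In that case $\mathbb V^\Theta:=\sup_{P\in\Theta}P\le\mathbb C^*$. We assume (CC) only where stated.

Throughout, $X_1,X_2,\dots$ are independent in Peng's sense, and $S_n=\sum_{i\le n}X_i$. Each $X_i$ is tight: $\mathbb V(|X_i|>c)\to0$ as $c\to\infty$. This is automatic under (CC), and also under (H) below. The sequence $a_n>0$ is nondecreasing and tends to infinity. We write
$$x^{(c)}=(-c)\vee x\wedge c,\qquad LLx=\ln\ln(x\vee e^e),\qquad d_n=\sqrt{2n\,LLn}.$$

Let $\mathcal P_i$ be the set of laws $\mu$ on $\mathbb R$ with $\mu(\varphi)\le\hat{\mathbb E}\varphi(X_i)$ for all bounded Lipschitz $\varphi$. This set is convex and weakly compact. By Hahn–Banach and Daniell–Stone, $\hat{\mathbb E}\varphi(X_i)=\max_{\mathcal P_i}\mu(\varphi)$. Put
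$$q_i(s)=\sup_{\mu\in\mathcal P_i}\mu((s,\infty)),\qquad \breve{\mathbb E}f(X_i)=\sup_{\mu\in\mathcal P_i}\mu(f).$$
For the moments used below, this agrees with $\breve{\mathbb E}$ in [Z].

A **selection** is a product measure $Q=\bigotimes_i\mu_i$ on $\mathbb R^{\mathbb N}$ with $\mu_i\in\mathcal P_i$. We also write $X_i$ for the coordinates of $\mathbb R^{\mathbb N}$.

### Known results

Following Chen–Hu [CH] and Zhang [Z16], the paper [Z] proves the results below.

* **Independent variables (Theorems 5.1, 5.2, 5.6).** Let $s_n^2=\sum_{i\le n}\hat{\mathbb E}X_i^2\to\infty$ and $a_n=(2s_n^2LLs_n^2)^{1/2}$. Suppose $\sum_n\mathbb V(|X_n|\ge\varepsilon a_n)<\infty$ for all $\varepsilon>0$. Suppose also that for each $\alpha>0$ there are $p\ge2$ and $d\ge0$ with
$$\sum_n\hat{\mathbb E}g_n(X_n)\Big(\sum_{j\le n}\hat{\mathbb E}g_n(X_j)\Big)^d<\infty,\qquad g_n(x)=\Big(\frac{(|x|\wedge a_n-\alpha s_n^2/a_n)^+}{a_n}\Big)^p.\tag{1}$$
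Then the upper limit of $(S_n-\hat{\mathbb E}S_n)/a_n$ is at most 1. The value 1 is shown to be exact under a stronger series condition, a growth condition on $s_n$, and negligible upper and lower means.
* **I.i.d., uncertain mean (Theorem 5.3).** If the Choquet integral $C_{\mathbb V}[X_1^2/LL|X_1|]$ is finite, the upper limit of $(S_n-n\breve{\mathbb E}X_1)/d_n$ is at most $(\breve{\mathbb E}(X_1-\breve{\mathbb E}X_1)^2)^{1/2}$.
* **I.i.d., two-sided converse (Theorems 5.4, 5.7).** The two-sided LIL holds exactly when this Choquet integral is finite, $\breve{\mathbb E}[\pm X_1]=0$ and $\breve{\mathbb E}X_1^2<\infty$.

Guo, Li and Li [GLL] later treated uncertain means through the martingale LIL, again under sufficient moment conditions. For mean-zero i.i.d. sequences there are results on the cluster set [Z22], which address open problem (i) of [Z]. There are also Strassen's form [GZ] and a limit form with random cluster intervals [ZS]. The converse recorded in [ZS] (2026) is still the two-sided one.

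For a single probability measure, criteria for general independent sequences go back to Martikainen and Petrov [MP]. I claim no novelty in that special case.

## 2. New results

Let $F_n=(S_n-b_n)/a_n$ with constants $b_n$. Under a selection $Q$, $\limsup F_n$ is almost surely a constant, which we denote by $L(Q)$.

**Definition.** $F_n$ has **exact upper limit** $L\in[0,\infty]$ if the following hold.

* **(A1)** $\lim_n\sup_N\mathbb V(\max_{n\le m\le N}F_m>x)=0$ for every $x>L$.
* **(A2)** $L(Q)=L$ for some selection $Q$.

Section 3 shows that this implies $L=\max_QL(Q)$ and the conclusions in the form used in [Z]:
$$\sup_N\mathbb V\Big(\max_{n\le m\le N}F_m>x\Big)=1\quad(x<L,\ n\ge1),\qquad \mathbb V^*(\limsup F_n>L)=0,\tag{2}$$
$$V(\limsup F_n=L)=1\quad\text{for }V=\mathbb V^\Theta,\mathbb C^*,\mathbb V^*,\text{ under (CC)}.\tag{3}$$
Lower limits are obtained by replacing $X_i$ with $-X_i$.

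### Hypotheses

Put $c_i=\hat{\mathbb E}X_i^{(a_i)}$ and $Z_n=\sum_{i\le n}(X_i-c_i)$. Consider three conditions.

* **(H)** $\sum_{i\le n}\hat{\mathbb E}[X_i^2\wedge a_n^2]=o(a_n^2)$.
* **(M)** $\sum_{i\le n}\big(\hat{\mathbb E}[X_i^{(a_i)}]+\hat{\mathbb E}[-X_i^{(a_i)}]\big)=o(a_n)$.
* **(J)** $\sum_n\mathbb V(X_n>\varepsilon a_n)<\infty$ for all $\varepsilon>0$.

### The series

The parameter $\eta$ always has the form $2^{-r}$ with an integer $r\ge2$. Let $G_\eta=\{2^{k\eta}:k=0,1,\dots\}$. For $t>0$ put
$$W=W_\eta(t)=\{i:\eta t<a_i\le t\},\quad y_i=X_i/t,\quad m_i=\hat{\mathbb E}y_i^{(\eta)},\quad \xi_i=y_i^{(\eta)}-m_i.$$
Define
$$C_{\eta,t}(x)=\inf_{\lambda\ge0}e^{-\lambda x}\prod_{i\in W}\hat{\mathbb E}e^{\lambda\xi_i},$$
$$T_{\eta,t}(u_1,\dots,u_m)=\sum_{i_1<\dots<i_m\text{ in }W}\ \prod_{j=1}^m q_{i_j}\big((\eta+u_j)t\big)\qquad(T=1\text{ if }m=0),$$
$$R_{\eta,t}(x)=\sup\Big\{T_{\eta,t}(u_1,\dots,u_m)\,C_{\eta,t}\Big(x-\sum_ju_j\Big):0\le m\le1/\eta,\ u_j\ge0\Big\}.$$
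Thus $R$ combines a bounded number of large jumps with a Chernoff bound for the remaining terms. Finally, set
$$L_\eta=\sup\Big\{x\ge0:\sum_{t\in G_\eta}R_{\eta,t}(x)=\infty\Big\},\qquad L=\limsup_{\eta\to0}L_\eta.\tag{4}$$

**Theorem 1.** *Assume (H) and at least one of (M) and (J). Then $Z_n/a_n$ has the exact upper limit $L$ given by (4). Under (J), $R$ may be replaced by $C$ in (4).*

To compare with [Z], suppose $\sum_{i\le n}\hat{\mathbb E}X_i^2=o(a_n^2)$. This is automatic for Zhang's norming, and it implies (H). Grouping the $a_i$ dyadically gives
$$\sum_{i\le n}\big|\hat{\mathbb E}[\pm X_i]-\hat{\mathbb E}[\pm X_i^{(a_i)}]\big|\le\sum_{i\le n}\hat{\mathbb E}X_i^2/a_i=o(a_n).\tag{5}$$
So $Z_n$ may be replaced by $S_n-\hat{\mathbb E}S_n$. The same remarks hold with $\breve{\mathbb E}$ in place of $\hat{\mathbb E}$.

In Zhang's setting, Theorem 1 therefore needs only his condition on the means, *or* only the positive half of his tail condition. His series conditions and growth condition are not needed. The upper limit is at most 1 **if and only if** $L\le1$, and it equals 1 **if and only if** $L=1$. The theorem does not cover sequences for which both (M) and (J) fail.

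The next result has no moment assumptions.

**Theorem 2 (transfer principle).** *If $\mathbb V(|S_n|>\varepsilon a_n)\to0$ for every $\varepsilon>0$, then $S_n/a_n$ has exact upper limit $\max_QL(Q)$.*

Peng's independence allows the law of $X_n$ to be chosen after observing the past. This freedom changes the central limit theorem. By Theorem 2, it cannot increase the upper limit once the weak law holds. Without the weak law it can (Example 3).

The following sufficient condition contains [Z, Theorem 5.1]. It restricts only the positive tails, and it discounts the second moments of laws whose mean is not maximal.

**Theorem 3.** *Let $0<v_n\uparrow\infty$, $a_n=(2v_nLLv_n)^{1/2}$ and $r_n=v_n/a_n$. Assume (J), $\sum_{i\le n}\breve{\mathbb E}X_i^2=o(a_n^2)$, and*
$$\sum_{i\le n}\breve{\mathbb E}\big[X_i^2+r_n(X_i-\breve{\mathbb E}X_i)\big]\le(1+o(1))v_n.\tag{6}$$
*Assume also that for each $\alpha>0$ there are $p,q\ge1$ with*
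$$\sum_k\Big(\sum_{2^{k-1}<a_i\le2^k}\gamma_i\Big)^q<\infty,\qquad\gamma_i=\hat{\mathbb E}\Big[\Big(\frac{(X_i\wedge a_i-\alpha r_i)^+}{a_i}\Big)^p\Big].\tag{7}$$
*Then the exact upper limit of $\sum_{i\le n}(X_i-\breve{\mathbb E}X_i)/a_n$ is at most 1.*

For i.i.d. variables we use the one-sided condition
$$C_{\mathbb V}\big[(X_1^+)^2/LLX_1^+\big]<\infty.\tag{8}$$

**Theorem 4 (uncertain mean).** *Let the $X_i$ be i.i.d., with $\breve{\mathbb E}X_1^2<\infty$ and (8). Put $\bar m=\breve{\mathbb E}X_1$ and, with $\mu$ ranging over $\mathcal P_1$,*
$$\sigma_0^2=\sup\{\operatorname{Var}\mu:\operatorname{mean}\mu=\bar m\},\qquad\sigma_*^2=\lim_{\delta\downarrow0}\sup\{\operatorname{Var}\mu:\operatorname{mean}\mu\ge\bar m-\delta\}.$$
*Then $(S_n-n\bar m)/d_n$ has an exact upper limit $L\in[\sigma_0,\sigma_*]$. We have $L=\sigma_0$ if $\breve{\mathbb E}(X_1^2-c)^+\to0$ as $c\to\infty$, or if all laws in $\mathcal P_1$ have the same mean.*

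For Bernoulli laws with parameter in $[0.5,0.9]$, this gives $L=0.3$. The bound in [Z, Theorem 5.3] is $\sqrt{0.41}$, and the largest standard deviation is $0.5$.

**Theorem 5 (one-sided converse).** *Assume (CC), let the $X_i$ be i.i.d., and let $V$ be $\mathbb V^\Theta$, $\mathbb C^*$ or $\mathbb V^*$. The following are equivalent.*

* *(a) $V(\limsup S_n/d_n\in\{-\infty,+\infty\})<1$.*
* *(b) $\bar\sigma^2:=\breve{\mathbb E}X_1^2<\infty$, $\breve{\mathbb E}[\pm X_1]=0$, and (8) holds.*

*In that case $V(\limsup S_n/d_n\notin[0,\bar\sigma])=0$ and $V(\limsup S_n/d_n=\bar\sigma)=1$.*

Open problem (iii) of [Z] conjectures that the one-sided LIL forces the two-sided conditions, as it does classically. The value $-\infty$ must clearly be excluded, as in (a). Even then the conjecture is false (Example 1), and Theorem 5 is its correct form.

## 3. Preliminaries

Let $\mathcal A$ be the set of laws on $\mathbb R^{\mathbb N}$ generated by Borel kernels $(x_1,\dots,x_{i-1})\mapsto\mu_i\in\mathcal P_i$. It contains all selections. Representations by such kernels are standard; see, for example, [Li].

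**Lemma 1.** *(a) For Lipschitz $F=F(X_1,\dots,X_n)$ and $s<s'$,*
$$\mathbb V(F\ge s')\le\sup_{P\in\mathcal A}P(F>s)\le\mathbb V(F>s).$$
*(b) Under (CC), $P(B)\le\mathbb V^\Theta((X_i)\in B)$ for all $P\in\mathcal A$ and Borel $B\subset\mathbb R^{\mathbb N}$.*

*Proof.* For bounded Lipschitz $\varphi$ we have $\hat{\mathbb E}\varphi(X_1,\dots,X_n)=\sup_{\mathcal A}E_P\varphi$, by backward induction. Indeed, independence replaces $\varphi$ by the Lipschitz function $x\mapsto\max_{\mathcal P_n}\mu(\varphi(x,\cdot))$. This maximum is approximated uniformly by kernels that are constant on small cubes. Approximating indicators now gives (a).

For (b), inner regularity lets us assume that $B$ is compact. Let $\pi_n$ be the projection to $\mathbb R^n$, and let $B_n=\{x:\operatorname{dist}_\infty(\pi_nx,\pi_nB)\le1/n\}$. These closed sets decrease to $B$. By (a), $\mathbb V^\Theta((X_i)\in B_n)\ge P(B)$. Under (CC), $\mathbb V^\Theta((X_i)\in\cdot)$ is continuous along decreasing sequences of closed sets [Z, proof of Proposition 4.2]. ∎

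By (a), condition (A1) is equivalent to
$$\lim_n\sup_{P\in\mathcal A}P\Big(\sup_{m\ge n}F_m>x\Big)=0\quad\text{for all }x>L.\tag{9}$$
In particular, it does not depend on the choice of $\mathbb V$, and it gives $L(Q)\le L$ for every $Q$.

For $x>L$, choose $n_k\uparrow\infty$ with $\hat{\mathbb V}(\max_{n_k\le m\le n_{k+1}}F_m>x)\le2^{-k}$. Countable sub-additivity gives the second part of (2). The first part of (2), and (3), follow from (A2) and Lemma 1.

**Lemma 2.** *The supremum $\sup_QL(Q)$ is attained, even if it is $+\infty$.*

*Proof.* We may assume the supremum is not $-\infty$. Choose selections $Q_j$ and reals $x_j<L(Q_j)$ tending to it.

Suppose the marginals up to $n_{j-1}$ are fixed, and continue with those of $Q_j$. Changing finitely many marginals does not change $L(Q_j)$. So for some $n_j$, the event $\max_{n_{j-1}<n\le n_j}F_n>x_j$ has probability at least $1-2^{-j}$. Fix the marginals up to $n_j$ and repeat. The Borel–Cantelli lemma finishes the proof. ∎

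**Lemma 3** (cf. [BKS]). *Let $A_k$ be independent events with $\sum P(A_k)=\infty$. Let $B_k$ be independent of $(A_k,A_{k+1},\dots)$, with $P(B_k)\ge1/2$ for large $k$. Then $P(A_k\cap B_k\text{ i.o.})\ge1/2$.*

*Proof.* Decompose according to the last $k\in[n,N]$ for which $A_k$ occurs. For large $n$ this gives $P(\bigcup_{k=n}^NA_k\cap B_k)\ge\frac12P(\bigcup_{k=n}^NA_k)$. Let $N\to\infty$ and then $n\to\infty$. ∎

### Consequences of (H)

Under (H),
$$h=h(t):=\sum_{a_i\le t}\hat{\mathbb E}[(X_i/t)^2\wedge1]\to0\qquad(t\to\infty).$$
For $i\in W$ we have $|y^{(\eta)}-y^{(a_i/t)}|\le1_{\{|y|>\eta\}}$. Hence
$$\sum_W\hat{\mathbb E}\xi_i^2\le4h,\qquad\sum_W\sup_{\mathcal P_i}\mu(|y_i|>\eta)\le h/\eta^2,\qquad\sum_W|m_i-c_i/t|\le h/\eta^2.\tag{10}$$
The last estimate also applies to $-X_i$. So under (M), for fixed $\eta$,
$$g(t):=\sum_W\hat{\mathbb E}[-\xi_i]\to0.\tag{11}$$

Since $\hat{\mathbb E}\xi_i=0$, we have $\hat{\mathbb E}e^{\lambda\xi_i}\ge1$. Thus $C_{\eta,t}(x)=1$ for $x\le0$, and enlarging $W$ can only increase $C$ and $T$.

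Under any law whose marginals lie in the $\mathcal P_i$,
$$t^{-1}\sum_{a_i\le t}(|X_i|-\eta a_i)^+\to0\quad\text{in probability}.\tag{12}$$
Indeed, with probability at least $1-h(t)$, all these $|X_i|$ are at most $t$. Moreover,
$$E\sum_{a_i\le t}(|X_i|\wedge t-\eta a_i)^+\le\int_0^t\sum_{a_i\le s/\eta}P(|X_i|>s)\,ds\le\eta^{-2}\int_0^th(s/\eta)\,ds=o(t).$$

Finally, assume (J). Each $i$ lies in boundedly many windows $W_\eta(t)$ with $t\in G_\eta$. Therefore $\tau(t)=\sum_Wq_i(\eta t)$ is summable over $G_\eta$. Since $T\le\tau^m$, we have $C\le R\le C+\tau$ for large $t$. This proves the last sentence of Theorem 1.

## 4. The upper bound

This section uses only (H).

**Lemma 4.** *Fix $x>0$, $\varepsilon\in(0,1)$ and $\eta_0$. Put $\eta_r=2^{-r}\eta_0$ and $r_0=\lceil2(x+1)/\varepsilon\rceil$. Let*
$$B_t=\Big\{\max_n\sum_{i\in W_{\eta_0}(t),\,i\le n}(X_i-c_i)>(x+4\varepsilon)t\Big\}.$$
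*There is a constant $K$ such that, for all large $t$,*
$$\sup_{P\in\mathcal A}P(B_t)\le K\sum_{r=0}^{r_0}R_{\eta_r,t}(x).$$

*Proof.* Write $W^0=W_{\eta_0}(t)$. For $\eta=\eta_r$, a set $J=\{i_1<\dots<i_m\}\subset W^0$ with $m\le1/\eta$, and numbers $u_j\ge0$, define
$$A(\eta,J,u)=\Big\{y_{i_j}>\eta+u_j\text{ for all }j,\quad\max_{n\ge0}\sum_{i\in W^0\setminus J,\,i\le n}\xi_i\ge x-\sum_ju_j\Big\}.$$

*Step 1: the probability of these events.* Let $\rho$ be the first $n\ge0$ at which the partial sum reaches $x-\sum u_j$. Form the product over $i\in W^0$ of the following factors:

* $1_{\{y_i>\eta+u_j\}}$ if $i=i_j$;
* $e^{\lambda\xi_i}$ if $i\notin J$ and $i\le\rho$;
* $1$ otherwise.

On $A(\eta,J,u)$, the product is at least $e^{\lambda(x-\sum u_j)}$. Given the past, a factor of the first kind has mean at most $q_i((\eta+u_j)t)$. Every other factor has conditional mean at most $\hat{\mathbb E}e^{\lambda\xi_i}$. Since $W^0\subset W_\eta(t)$, optimizing over $\lambda$ and summing over $|J|=m$ gives
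$$\sum_{|J|=m}P(A(\eta,J,u))\le R_{\eta,t}(x).$$

It remains to cover $B_t$ by these events, with $r\le r_0$ and each $u_j$ in the finite set $[0,x+1]\cap\varepsilon\eta\mathbb Z$.

*Step 2: rounding.* Suppose $|J|\le1/\eta$ and $y_i>\eta$ on $J$. Let $u_j$ be the largest multiple of $\varepsilon\eta$ strictly below $(y_{i_j}-\eta)\wedge(x+1)$. With $e_J=\sum_J(y_i-\eta)$, we get
$$\sum_ju_j\ge e_J\wedge(x+1)-\varepsilon.$$
So $A(\eta,J,u)$ occurs if $e_J\ge x+1$. It also occurs if $e_J+\sum_{i\in W^0\setminus J,\,i\le n}\xi_i\ge x+\varepsilon$ for some $n$.

*Step 3: choice of scale.* Suppose $B_t$ occurs at time $n$. Put $N(s)=\#\{i\in W^0:i\le n,\ y_i>s\}$.

First suppose that $\eta N(\eta)\le\varepsilon$ for some $\eta=\eta_r$ with $r\le r_0$. Let $J$ be the set counted by $N(\eta)$. For the other indices $i\le n$ in $W^0$ we have $y_i-m_i\le\xi_i$. On $J$ we have $y_i-m_i\le(y_i-\eta)+2\eta$. By (10), for large $t$,
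$$x+4\varepsilon<\sum_{i\in W^0\setminus J,\,i\le n}\xi_i+e_J+2\varepsilon+\varepsilon.$$
Step 2 applies.

Otherwise $N(\eta_r)>\varepsilon/\eta_r$ for every $r\le r_0$. Take $\eta=\eta_{r_0}$, and let $J$ index the $m=\lceil\varepsilon/\eta\rceil$ largest of the values counted by $N(\eta)$. Then $m\le1/\eta$ and
$$e_J=\int_\eta^\infty(N(s)\wedge m)\,ds\ge\sum_{r<r_0}(\eta_r-\eta_{r+1})\frac\varepsilon{\eta_r}=\frac{r_0\varepsilon}2\ge x+1.$$
Step 2 applies again. ∎

**Proof of (A1) in Theorem 1.** Let $x>L$. Take $\eta_0$ so small that $L_\eta<x$ for all $\eta\le\eta_0$. Since $G_{\eta_0}\subset G_{\eta_r}$, Lemma 4 gives
$$\sum_{t\in G_{\eta_0}}\sup_{P\in\mathcal A}P(B_t)<\infty.$$

Fix $t_*>1$, and suppose that no $B_t$ with $t\in G_{\eta_0}$ and $t\ge t_*$ occurs. For $a_m\ge t_*$, let $t$ be the least point of $G_{\eta_0}$ with $t\ge a_m$. Split $Z_m$ along the windows at $t,\eta_0t,\eta_0^2t,\dots$, as long as these points are at least $t_*$. They all belong to $G_{\eta_0}$, so
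$$Z_m\le\frac{(x+4\varepsilon)2^{\eta_0}}{1-\eta_0}\,a_m+\sum_{a_i<t_*}|X_i-c_i|.$$
The last sum is tight uniformly over $P\in\mathcal A$. The probability of the excluded event tends to zero uniformly as $t_*\to\infty$. Since $\varepsilon$, $\eta_0$ and $x-L$ can be arbitrarily small, (9) follows. ∎

## 5. A converse to Chernoff's bound

The next lemma replaces Kolmogorov's converse inequality [Z, Lemma 3.2]. It is non-asymptotic and allows arbitrary mean uncertainty. The proof uses Cramér's change of measure at a saddle point. The use of truncated generating functions in criteria for strong laws goes back to Nagaev [N].

**Lemma 5.** *Let $\mathcal Q_i$ be finitely many convex, weakly compact sets of laws on $\mathbb R$. Let $\zeta_i\le\beta$ be bounded continuous functions with*
$$\max_{\mathcal Q_i}\mu(\zeta_i)=0,\qquad\sum_i\max_{\mathcal Q_i}\mu(\zeta_i^2)\le v.$$
*Put $\Lambda(\lambda)=\sum_i\ln\max_{\mathcal Q_i}\mu(e^{\lambda\zeta_i})$ and $C(z)=\inf_{\lambda\ge0}e^{\Lambda(\lambda)-\lambda z}$. If $z\ge0$, $\varepsilon>0$ and $\varepsilon^2\ge16v+4\beta z$, then some product $\nu=\bigotimes\nu_i$ with $\nu_i\in\mathcal Q_i$ satisfies*
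$$\nu\Big(\sum_i\zeta_i\ge z-2\varepsilon\Big)\ge\tfrac12C(z).$$

*Proof.* If $z\le\varepsilon$, take laws with $\nu_i(\zeta_i)=0$ and use Chebyshev's inequality. The case $C(z)=0$ is trivial. So assume $C(z)>0$ and $z'=z-\varepsilon>0$.

We have $\Lambda(\lambda)-\lambda z'\ge\ln C(z)+\lambda\varepsilon$, and $0\le\Lambda(\lambda)=O(\lambda^2)$ near zero. Hence $\Lambda(\lambda)-\lambda z'$ attains its minimum over $[0,\infty)$ at some $\lambda>0$. Fix this $\lambda$.

For a product $\nu$, let $\psi_\nu(s)=\sum_i\ln\nu_i(e^{s\zeta_i})$. This function is convex and at most $\Lambda(s)$. Call $\nu$ optimal at $s$ if equality holds there. If $\nu$ is optimal at $s>\lambda$, then
$$\psi_\nu'(s)\ge\frac{\Lambda(s)-\Lambda(\lambda)}{s-\lambda}\ge z'.$$
Similarly, $\psi'_\nu(s)\le z'$ if $\nu$ is optimal at $s\in(0,\lambda)$.

Let $s\to\lambda$ from each side. Compactness gives products $\nu^\pm$, both optimal at $\lambda$, with $\psi'_{\nu^-}(\lambda)\le z'\le\psi'_{\nu^+}(\lambda)$. Mixing them coordinatewise preserves optimality. By continuity, some product $\nu$ satisfies
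$$\psi_\nu(\lambda)=\Lambda(\lambda),\qquad\psi'_\nu(\lambda)=z'.$$

Let $U=\sum\zeta_i$ and $d\tilde\nu=e^{\lambda U-\Lambda(\lambda)}d\nu$. This is a product measure under which $U$ has mean $z'$. For $w\le\beta$,
$$w^2e^{\lambda w}\le8w^2+2\beta\Big(we^{\lambda w}-\frac{e^{\lambda w}-1}\lambda\Big).$$
To see this, note that the bracket is always nonnegative, which settles the case $\lambda w\le2$. When $\lambda w>2$, the bracket is at least $we^{\lambda w}/2$.

Integrate this inequality against $\nu_i$, use $\nu_i(e^{\lambda\zeta_i})\ge1$, and sum over $i$. We obtain
$$\operatorname{Var}_{\tilde\nu}U\le8v+2\beta z'\le\varepsilon^2/2.$$
Thus $\tilde\nu(z-2\varepsilon\le U\le z)\ge1/2$. Changing the measure back gives $\nu(U\ge z-2\varepsilon)\ge\frac12e^{\Lambda(\lambda)-\lambda z}\ge\frac12C(z)$. ∎

## 6. The lower bound

Fix $x>0$. Put $\varepsilon=3\sqrt{\eta x}$ and $\Delta=\eta x+2\varepsilon+\eta$, and take $\eta$ so small that $\Delta+20\eta<x$. Write $U=\sum_{i\in W}\xi_i$. Let $R'=R$ if (M) holds, and $R'=C$ otherwise.

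**Lemma 6.** *There is $\kappa=\kappa(\eta)>0$ with the following property. For all large $t$ there is a law $P_t$ on $\mathbb R^W$, a mixture of at most two products of laws from the $\mathcal P_i$, such that*
$$P_t\Big(\sum_W(X_i-c_i)\ge(x-\Delta)t\Big)\ge\kappa R'_{\eta,t}(x),\qquad E_{P_t}U^-\le2.$$

*Proof.* Let $D=\{y_i\ge-\eta\text{ for all }i\in W\}$. By (10), for large $t$ this event has probability at least $1/2$ under every product. On $D$,
$$t^{-1}\sum_W(X_i-c_i)=U+\sum_W(y_i-\eta)^++o(1),\tag{13}$$
where the error is deterministic.

We will apply Lemma 5 with $\beta=2\eta$, $v=4h$ and levels in $[0,x]$. Its condition holds as soon as $64h\le\eta x$. We also use Harris's inequality [H]: increasing events are positively correlated under a product measure.

*Case 1: (M) holds.* Choose $m$ and $u$ with $T(u)C(z)\ge R(x)/2$, where $z=(x-\sum u_j)^+$. For each $i$ and $j$, choose a law in $\mathcal P_i$ giving $\{y_i>\eta+u_j\}$ probability at least $q_i((\eta+u_j)t)/2$. Let $\rho_i$ be the average of these laws over $j$. If $m=0$, take any $\rho_i\in\mathcal P_i$. Set
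$$\mathcal Q_i=(1-\eta)\mathcal P_i+\eta\rho_i\subset\mathcal P_i,\qquad\delta_i=-\rho_i(\xi_i)\ge0,\qquad\zeta_i=\xi_i+\eta\delta_i.$$
Then $\zeta_i$ is $y_i^{(\eta)}$ minus its largest mean over $\mathcal Q_i$, so the stated values of $\beta$ and $v$ are valid. By the weighted AM–GM inequality and Jensen's inequality,
$$\max_{\mathcal Q_i}\mu(e^{\lambda\zeta_i})=e^{\lambda\eta\delta_i}\big((1-\eta)\hat{\mathbb E}e^{\lambda\xi_i}+\eta\rho_i(e^{\lambda\xi_i})\big)\ge(\hat{\mathbb E}e^{\lambda\xi_i})^{1-\eta}.$$
So the Chernoff function of the new families at $(1-\eta)z$ is at least $C(z)^{1-\eta}\ge C(z)$. Since $\sum\delta_i\le g(t)$, Lemma 5 gives a product $\nu$ of laws from the $\mathcal Q_i$ with
$$\nu\big(U\ge(1-\eta)z-2\varepsilon-g(t)\big)\ge C(z)/2.\tag{14}$$

Let $A$ be the event that some $i_1<\dots<i_m$ in $W$ satisfy $y_{i_j}>\eta+u_j$ for all $j$. Sum over the disjoint subevents on which all other $y_i$ are at most $\eta$. Using $\nu_i\ge\eta\rho_i$, $m\le1/\eta$ and (10), we get
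$$\nu(A)\ge\tfrac12(\eta^2/2)^{1/\eta}\,T(u).$$

The events $A$, $D$ and the event in (14) are increasing. Their intersection therefore has probability at least $\frac1{16}(\eta^2/2)^{1/\eta}R(x)$. On it, (13) is at least $x-\Delta$ for large $t$, by (11). Finally, $E_\nu|U|\le g(t)+2\sqrt h\to0$. Take $P_t=\nu$.

*Case 2: (M) fails.* Now the product from Lemma 5 may have a large negative drift, so we use it only with small probability.

Let $\nu^0$ be a product under which every $\xi_i$ has mean zero. Then $E_{\nu^0}|U|\le2\sqrt h\le1$ for large $t$. Put $w=C(x)$. If $w=0$, take $P_t=\nu^0$.

Otherwise, note that $C((1-\eta)x)\ge w^{1-\eta}$, because every $\hat{\mathbb E}e^{\lambda\xi_i}\ge1$. Lemma 5 gives a product $\nu$ with
$$\nu\big(U\ge(1-\eta)x-2\varepsilon\big)\ge w^{1-\eta}/2.$$
The level here is positive. Since $e^s\le1+s+s^2$ for $|s|\le1$,
$$w/2\le\nu(U\ge0)\le E_\nu e^U\le\exp(E_\nu U+4h).$$
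Hence, for large $t$,
$$E_\nu U^-\le\ln(2/w)+4h+2\sqrt h\le1+\ln(1/w).$$

Put $\theta=\eta w^\eta$ and $P_t=\theta\nu+(1-\theta)\nu^0$. Then $\theta E_\nu U^-\le\eta+1/e\le1$, so $E_{P_t}U^-\le2$. By (13) and Harris's inequality for $\nu$, the required event has $P_t$-probability at least $\theta w^{1-\eta}/4=\eta w/4$. ∎

**Proof of (A2) in Theorem 1.** Suppose $0<x<L$. There are arbitrarily small $\eta$ with $\sum_{t\in G_\eta}R'_{\eta,t}(x)=\infty$. When (M) fails, this uses (J).

The set $G_\eta$ is a finite union of progressions $t_k=t_0\eta^{-k}$. Choose one along which the series diverges, with $t_0$ large. Its windows $W_k$ are consecutive and cover all but finitely many indices. Let $P=\bigotimes_kP_{t_k}$, completed by arbitrary laws from $\mathcal P_i$ on the initial indices.

Write $U_k$ for $U$ on $W_k$, and let $n_k=\max\{n:a_n\le t_k\}$. By (10) and (12),
$$Z_{n_k}=\sum_{j\le k}t_jU_j+o_P(t_k).\tag{15}$$
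Also $E_P\sum_{j<k}t_jU_j^-\le4\eta t_k$. By Markov's inequality, $B_k=\{Z_{n_{k-1}}\ge-20\eta t_k\}$ has probability at least $1/2$ for large $k$.

The events $A_k=\{Z_{n_k}-Z_{n_{k-1}}\ge(x-\Delta)t_k\}$ are independent, and their probabilities have infinite sum by Lemma 6. Since $a_{n_k}\le t_k$, Lemma 3 gives
$$P(\limsup Z_n/a_n\ge x-\Delta-20\eta)\ge1/2.$$
The law $P$ is a mixture of selections. So some selection gives this event positive probability, and hence has $L(Q)\ge x-\Delta-20\eta$. Letting $\eta\to0$ and $x\uparrow L$ yields $\sup_QL(Q)\ge L$.

If $L=0$, use $\nu^0$ on every window of any one progression. Then (15) gives $Z_{n_k}/t_k\to0$ in probability. Infinitely many windows are nonempty, and for them $a_{n_k}>\eta t_k$. Thus this selection has $L(Q)\ge0$.

In both cases, Lemma 2 and (A1) give (A2). Theorem 1 is proved. ∎

## 7. Proofs of Theorems 2–5

### Proof of Theorem 2

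By Lemma 1, $S_n/a_n\to0$ in probability uniformly over selections. Fix $\nu_i\in\mathcal P_i$ with median $\kappa_i$, and put $X_i'=X_i-\kappa_i$.

For each $n$ and $i\le n$, choose $\mu_i\in\mathcal P_i$ attaining $\hat{\mathbb E}[(X_i'/a_n)^2\wedge1]$. Let $\bar\mu_i=(\mu_i+\nu_i)/2$ have characteristic function $\phi_i$. Then $\prod_{i\le n}|\phi_i(s/a_n)|^2\to1$ uniformly for $|s|\le1$. Hence $\sum_{i\le n}(1-|\phi_i(s/a_n)|^2)\to0$ uniformly there. Integrate over $s\in[0,1]$ and use $1-(\sin y)/y\ge c(y^2\wedge1)$ to get
$$\sum_{i\le n}\iint\Big(\frac{(x-x')^2}{a_n^2}\wedge1\Big)\bar\mu_i(dx)\bar\mu_i(dx')\to0.$$
We have $\bar\mu_i\otimes\bar\mu_i\ge\frac14\mu_i\otimes\nu_i$ and $\nu_i\{x':|x-x'|\ge|x-\kappa_i|\}\ge\frac12$. So the $i$-th term is at least $\frac18\hat{\mathbb E}[(X_i'/a_n)^2\wedge1]$. Thus $(X_i')$ satisfies (H).

Under any selection $Q$, (12) and Chebyshev's inequality give $\sum_{i\le n}(X'_i-E_Q(X_i')^{(a_i)})=o_P(a_n)$. Comparing this with $S_n=o_P(a_n)$, we find
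$$\sum_{i\le n}\big(\kappa_i+E_Q(X_i')^{(a_i)}\big)=o(a_n).$$
Apply this to the selections that maximize and minimize each truncated mean. It follows that $(X_i')$ satisfies (M), and that its centered sum is $S_n+o(a_n)$. Theorem 1 applies. ∎

### Proof of Theorem 3

By (5) and Theorem 1, it suffices to show that $\sum_{t\in G_\eta}C_{\eta,t}(x)<\infty$ for each $x>1$ and all small $\eta$. Choose $\alpha$ with $e^{3\alpha}<x\wedge\frac32$. Take $p,q$ from (7), and let $\eta\le1/(4q)$.

Empty windows contribute zero. For a nonempty window put $n=\max W$, $\ell=LLt$ and $A(t)=\sum_W\gamma_i$. By (7), $\sum_{t\in G_\eta}A(t)^q<\infty$. Uniformly on $W$ we have $LLv_i\sim\ell$, so
$$r_i\le(1+o(1))\frac t{2\ell},\qquad v_n\le(1+o(1))\frac{t^2}{2\ell}.$$

For large $t$, $0<\lambda\le2\ell$ and $y=y_i^{(\eta)}$, we claim that
$$e^{\lambda y}\le1+\lambda y+\tfrac12e^{3\alpha}\lambda^2y^2+e^{\lambda\eta}(\lambda/\alpha)^p\big((y-\alpha r_i/t)^+\big)^p.$$
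If $\lambda y\le3\alpha$, this follows from Taylor's formula. Otherwise $\lambda(y-\alpha r_i/t)\ge\alpha$, and the last term alone suffices.

For $\mu\in\mathcal P_i$, the mean of $((y-\alpha r_i/t)^+)^p$ is at most $\gamma_i$. Also $|\mu(y)-\mu(X_i)/t|\le\breve{\mathbb E}X_i^2/(\eta t^2)$, and these errors sum to $o(1)$. Therefore
$$\sum_W\ln\hat{\mathbb E}e^{\lambda\xi_i}\le o(1)\lambda+\frac{e^{3\alpha}\lambda^2}{2t^2}\sum_W\breve{\mathbb E}\Big[X_i^2+\frac{2te^{-3\alpha}}\lambda(X_i-\breve{\mathbb E}X_i)\Big]+A(t)e^{\lambda\eta}(\lambda/\alpha)^p.$$

The function $r\mapsto\breve{\mathbb E}[X_i^2+r(X_i-\breve{\mathbb E}X_i)]$ is nonnegative and nonincreasing, and $2te^{-3\alpha}/\lambda\ge r_n$ for large $t$. By (6), the first two terms then total at most $\lambda x/2$.

Choose $\lambda=\min\{2\ell,(2\eta)^{-1}\ln(1/A(t))\}$. The last term is then at most $\sup_{s\ge0}e^{-\eta s}(s/\alpha)^p<\infty$. Hence
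$$C_{\eta,t}(x)\le K\big((\ln t)^{-x}+A(t)^{x/(4\eta)}\big),$$
which is summable over $G_\eta$. ∎

To recover [Z, Theorem 5.1], take $v_n=s_n^2$, so that (6) is automatic. If $j\le n$ lie in one dyadic block of (7), then $a_n\le2a_j$ and $r_n\le2r_j$. Defining $\gamma_j$ with $2\alpha$, we therefore have $\hat{\mathbb E}g_n(X_j)\ge2^{-p}\gamma_j$. Within each block,
$$\sum_n\gamma_n\Big(\sum_{j\le n}\gamma_j\Big)^d\ge\frac1{d+1}\Big(\sum_n\gamma_n\Big)^{d+1}.$$
So (1) implies (7), for both $X_i$ and $-X_i$.

### Proof of Theorem 4

We use [Z, Lemma 6.1], applied to $X_1^+$. For each $\delta>0$, it says that (8) is equivalent to $\sum_n\mathbb V(X_1\ge\delta d_n)<\infty$. It also says that (8) implies $\sum_n\hat{\mathbb E}(X_1^+\wedge\delta d_n)^3/d_n^3<\infty$. In particular, (8) is invariant under shifts, so we may assume $\bar m=0$.

Conditions (H) and (J) hold with $a_n=d_n$, so the exact upper limit $L$ exists. Bounded second moments make the mean continuous on $\mathcal P_1$, so some $\mu\in\mathcal P_1$ has mean zero. For every such $\mu$, the Hartman–Wintner theorem gives $L\ge L(\mu^{\otimes\mathbb N})=(\operatorname{Var}\mu)^{1/2}$. Thus $L\ge\sigma_0$.

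For $r,\delta>0$,
$$\breve{\mathbb E}[X_1^2+rX_1]\le\max\Big\{\delta^2+\sup_{\operatorname{mean}\mu\ge-\delta}\operatorname{Var}\mu,\ \ \breve{\mathbb E}X_1^2-r\delta\Big\}.$$
So (6) holds with $v_n=\sigma^2n$ for every $\sigma>\sigma_*$. Condition (7) holds with $p=3$ and $q=1$. Theorem 3 gives $L\le\sigma_*$.

Under the uniform integrability assumption, the variance is continuous on the compact set $\mathcal P_1$, so $\sigma_*=\sigma_0$. If all means agree, this equality is immediate. ∎

### Proof of Theorem 5

Assume (b). By Theorem 4, the exact upper limit is $\bar\sigma$. Under each $P\in\mathcal A$, $S_n$ is a martingale with $E_PS_n^2\le n\bar\sigma^2$. By Lemma 1, there are $n_k\uparrow\infty$ with $\hat{\mathbb V}(S_{n_k}\le-d_{n_k}/k)\le2^{-k}$. Hence $\mathbb V^*(\limsup S_n/d_n<0)=0$. Together with (2) and (3), this proves (a) and the final assertion.

Assume (a). By Lemma 1(b), every $L(Q)$ is finite. By Lemma 2, $M=\sup_QL(Q)$ is finite too. We use two classical theorems on i.i.d. sums.

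* **Kesten [Ke].** If $E|X|=\infty$, then almost surely either $S_n/n\to-\infty$ or $\limsup S_n/n=+\infty$.
* **Klass [Kl].** Let $X$ be nonconstant with mean zero, and define $K(y)>0$ by $K(y)^2=yE[X^2\wedge K(y)|X|]$. Then $\limsup S_n/\big(LLn\cdot K(n/LLn)\big)\ge1$ almost surely.

Apply these to $\mu^{\otimes\mathbb N}$ for $\mu\in\mathcal P_1$. Kesten's theorem and the strong law show that $\mu$ has mean zero. If its variance were infinite, then $K(y)^2/y\to\infty$, and Klass's theorem would give $L(\mu^{\otimes\mathbb N})=\infty$. So the variance is finite, and Hartman–Wintner gives $\operatorname{Var}\mu\le M^2$. This proves the first two conditions in (b).

If (8) fails, choose a selection $Q$ with $\sum_nQ(X_n>(M+2)d_n)=\infty$. By Chebyshev's inequality, $Q(S_{n-1}\ge-d_n)\to1$. Lemma 3 gives $L(Q)\ge M+1$, a contradiction. ∎

## 8. Counterexamples

Let $\mathcal F_i$ be tight families of finitely supported laws. On the cylinder functions of class $C_{l,Lip}$ on $\mathbb R^{\mathbb N}$, define $\hat{\mathbb E}$ as the supremum over all adaptive choices from the $\mathcal F_i$. The coordinates are then independent, and $\mathcal P_i$ is the closed convex hull of $\mathcal F_i$. Condition (CC) holds by [Z, Lemma 4.2(d)]. Write $\pi_c=(\delta_c+\delta_{-c})/2$.

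**Example 1 (open problem (iii)).** Let every $\mathcal F_i$ consist of the laws
$$\frac{\delta_{-s}+s^2\delta_{1/s}}{1+s^2},\qquad s\ge1.$$
They have mean 0, variance 1 and support in $(-\infty,1]$. By Theorem 5, $\limsup S_n/d_n$ lies in $[0,1]$ outside a set of capacity zero, and it equals 1 with capacity one.

However, $\mathbb V(X_1\le-d_n/2)\ge1/(1+d_n^2)$, which is not summable. Thus $C_{\mathbb V}[X_1^2/LL|X_1|]=\infty$. Theorem 5 applied to $-X_i$ shows that $\liminf S_n/d_n=-\infty$ with capacity one.

**Example 2 (open problem (ii)).** This problem asks whether the lower bounds and the converse in [Z, Theorems 5.6 and 5.7] hold for $\mathbb C^*$ or $\mathbb V^*$ without (CC). They do not. We shrink the sample space, an idea Terán [T] used for the strong law.

Take $\mathcal F_i=\{\pi_1,\pi_2\}$, and restrict all functions to
$$\Omega_0=\{\omega\in\{\pm1,\pm2\}^{\mathbb N}:|\omega_i|=1\text{ eventually}\}.$$
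Every finite word extends to a point of $\Omega_0$, so $\hat{\mathbb E}$ remains well defined. It is still a supremum of probabilities on $\Omega_0$, namely the strategies that use $\pi_1$ after a fixed time. In particular, $\mathbb C^*(\Omega_0)=\mathbb V^*(\Omega_0)=1$.

The variables $X_i'=X_i1_{\{|X_i|=1\}}$ are Lipschitz functions of the $X_i$ on $\Omega_0$. They are i.i.d., with mean zero and upper variance 1. Their partial sums differ from $S_n$ by a bounded amount at each point of $\Omega_0$. Theorem 4, applied to $\pm X'_i$, gives
$$\mathbb V^*(\limsup|S_n|/d_n>1)=0,$$
although $\bar\sigma=2$. This refutes the lower bounds, and it shows that (3) can fail without (CC).

Adding $\delta_2$ to $\mathcal F_i$ leaves the last display valid but makes $\breve{\mathbb E}X_1=2$. This refutes the converse.

**Example 3 (Theorem 2 needs its hypothesis).** For $k\ge3$, let $N=N_k=\lceil\log_2(k\ln^2k)\rceil$. Block $k$ has three variables, all with $a_i=A_k$. In units of $kA_k$:

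* the first equals $-N$;
* the second equals $j$ with probability $2^{-j}$ for $1\le j<N$, and is 0 otherwise;
* the third has one available law for each $1\le j<N$, under which it equals $N+1-j$ with probability $2^{j-N}$ and is 0 otherwise.

Let $A_k$ grow so fast that earlier blocks contribute $o(A_k)$.

Under a selection, the partial sums within block $k$ become positive with probability at most $2^{1-N}$. This is summable, so every $L(Q)\le0$. If the third law is instead matched to the observed $j$, the block sum equals $kA_k$ with probability $(N-1)2^{-N}$. This is not summable. Hence some $P\in\mathcal A$ has $\limsup S_n/a_n=\infty$ almost surely.

**Example 4 (Conjecture 3.1 of [Z]).** Let $\mathcal V$ be the lower capacity and $\underline s_n^2$ the sum of the lower second moments in row $n$ of an independent array. Suppose the array is centered, $|X_{n,i}|\le\alpha\underline s_n/x_n$, $x_n\to\infty$ and $x_n/\underline s_n\to0$. The conjecture asserts a Gaussian lower bound for
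$$x_n^{-2}\ln\mathcal V\Big(\sum_iX_{n,i}\ge z\underline s_nx_n\Big)$$
for small $z>0$.

Take $x_n=n$ and $K_n=e^{n^3}$. Let row $n$ consist of $k_n$ variables with family $\{\pi_1,\pi_{K_n}\}$, so that $\underline s_n^2=k_n$. A $G$-normal variable $\xi$ with variance interval $[1,K_n^2]$ has $\mathcal V(\xi\ge0)=1/(1+K_n)$, by the Peng–Zhou formula quoted in [Z, §3]. By Peng's central limit theorem, we can choose $k_n\ge(nK_n)^2$ with
$$\mathcal V\Big(\sum_iX_{n,i}\ge\sqrt{k_n}\Big)\le2/K_n.$$
The hypotheses of the conjecture hold with $\alpha=1$, but the normalized logarithm tends to $-\infty$ for every $z>0$. So the conjecture is false.
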